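\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,bm,slashed,cite}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\tr}{{\rm tr}}
\newcommand{\scri}{{\cal I}^+}
\newcommand{\n}{\bm n}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\large\textbf{Exact Solutions of the Large Chiral Anomaly Equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Takeuchi's anomaly equation for the large U(1) chiral symmetry contains an unevaluated term, $(\partial_\mu\ve)\vev{J_5^\mu}$, and so does not determine the large chiral charges. In this study, we evaluate these charges for a massless Dirac field that starts in its vacuum and is coupled to an external gauge field. We first show that the helicity flux of the fermions and the flux of the gauge-invariant axial current differ by $\alpha/\pi$ times the helicity flux of the gauge field. This holds at each point of null infinity and for any field strength.

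Next, we consider the spherical waves $A=f(u,\n)\,du$, with an arbitrary abelian or non-abelian profile $f$, and show that $\vev{J_5^\mu}$ vanishes exactly. The angular distribution of the created fermion helicity is therefore $\alpha/\pi$ times that of the radiation, with no higher-order correction.

Finally, we obtain all the charges in closed form at order $e^2$ for an arbitrary compactly supported U(1) source. It follows that no charge with non-constant $\ve$ is conserved in every background, whatever soft term is added to it.
\end{abstract}

%=============================================
\section{Introduction}
\label{sec:intro}
%=============================================

Gauge theories in asymptotically flat spacetime have one conserved charge for each function $\ve$ on the celestial sphere. These large gauge charges underlie the soft photon theorem and the electromagnetic memory effect~\cite{Strominger,Bieri}. They refine the conservation of the total electric charge to a statement at every angle.

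For the axial charge, the statement about the total is the chiral anomaly~\cite{ABJ}, and it is well understood for strong fields. Christ found that the net number of fermions created by a radiating field differs from the topological charge by the Chern-Simons number of the radiation~\cite{Christ}, and Khoze expressed the result as a winding number~\cite{Khoze}. B\"ar and Strohmaier derived the total charge rigorously on spatially compact spacetimes~\cite{BS}. At null infinity, the total charge was related to the radiated helicity and to memory by del R\'io and Agullo~\cite{delRio,dRA}.

Less is known about the distribution in angle. Helicity flux operators have been constructed for photons~\cite{Maleknejad,Oblak} and for free fermions~\cite{GLL}. Hofman and Maldacena showed that the anomaly fixes the charge distribution in the state created by one current of timelike momentum~\cite{HM} (see \cite{LM} for a recent application). Barata, Jumanov and Sadofyev computed the axial flux in $\gamma\gamma\to f\bar f$ at leading order, and in the lowest Landau level approximation~\cite{BJS}.

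Takeuchi~\cite{Takeuchi} introduced the chiral counterparts of the large gauge charges, called \textit{the large chiral charges}, and derived their anomaly equation. In our real-time conventions it reads
\begin{equation}\label{eq:T}
\partial_\mu\vev{\ve J_5^\mu}=(\partial_\mu\ve)\vev{J_5^\mu}+\ve\,\frac{e^2}{2\pi^2}\,\bm E\cdot\bm B .
\end{equation}
The first term on the right was not evaluated there. It is non-local in the gauge field, it involves fermion loops with arbitrarily many external fields, and it contains everything that distinguishes (\ref{eq:T}) from the ordinary anomaly.

\medskip
In this study, we evaluate this term. Let $Q[\ve]$ be the flux of $\ve\vev{J_5^\mu}$ through future null infinity $\scri$. Let $N[\ve]$ and $H[\ve]$ be the numbers of outgoing fermions and photons, each weighted by $\ve$ and by the sign of its helicity. Precise definitions are given in Sec.\,\ref{sec:charges}. We obtain three results.
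\begin{itemize}
\item[1)] For every admissible background (Sec.\,\ref{sec:model}), of any strength, $N[\ve]=Q[\ve]+\frac{e^2}{4\pi^2}H[\ve]$. This resolves Christ's relation in angle.
\item[2)] For the spherical waves $A=f(u,\n)\,du$, the current $\vev{J_5^\mu}$ vanishes at all $r>0$. Hence
\begin{equation}\label{eq:mainintro}
N[\ve]=\frac{e^2}{4\pi^2}\,H[\ve]\qquad\text{for every $\ve$, exactly.}
\end{equation}
This is our main result. To our knowledge, the angular distribution of the created helicity has not been obtained non-perturbatively for a radiating background before.
\item[3)] For the retarded field of any smooth compactly supported U(1) current, $N[\ve]$ and $Q[\ve]$ are given at order $e^2$ by the closed formulas (\ref{eq:P}) and (\ref{eq:general}). These extend the result of \cite{HM} to sources that radiate.
\end{itemize}

Several of our tools are known. Result 1) adapts the point splitting of \cite{Schwinger,JJ} to $\scri$. Result 2) starts from the fact that light-ray operators annihilate the vacuum~\cite{HM,KSD}, a relative of the absence of particle creation by plane waves and null sources~\cite{Schwinger,DMNT}. Unlike plane waves, our spherical waves do create pairs. The extension of $\ve$ that appears in result 3) is that of Campiglia and Laddha~\cite{CL}.

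\medskip
The paper proceeds as follows. The model and the backgrounds are given in Sec.\,\ref{sec:model}, and the properties of the axial current are collected in Sec.\,\ref{sec:current}. Results 1), 2) and 3) are derived in Secs.\,\ref{sec:charges}, \ref{sec:exact} and \ref{sec:general}, respectively. Their consequences and limits are discussed in Sec.\,\ref{sec:issues}, and Sec.\,\ref{sec:summary} is a summary. The two appendices derive the short-distance expansion used in Sec.\,\ref{sec:current}.

%=============================================
\section{The model and the background fields}
\label{sec:model}
%=============================================

We consider a massless Dirac field in a classical gauge field:
\begin{equation}
{\cal L}=\bar\psi\, i\slashed D\psi,\qquad D_\mu=\partial_\mu-ieA_\mu,\qquad J_5^\mu=\bar\psi\gamma^\mu\gamma_5\psi .
\end{equation}
Here $A_\mu$ is a Hermitian $N_c\times N_c$ matrix, $[D_\mu,D_\nu]=-ieF_{\mu\nu}$, and $\tr$ is the trace over color. The U(1) model has $N_c=1$. The signature is $(+,-,-,-)$, and we take $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, $\epsilon^{0123}=1$, $\tilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$ and $\alpha=e^2/4\pi$. The bracket $\vev{\cdots}$ is the expectation value in the state that is the vacuum before the field is switched on.

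Write $\bm x=r\n$ and $u=t-r$. We embed Minkowski spacetime conformally in the cylinder $\mathbb R\times S^3$ by
\begin{equation}
\tau\pm\chi=2\arctan(t\pm r),\qquad U\equiv\tau-\chi=2\arctan u .
\end{equation}
Then $\scri$ is the cone $\tau+\chi=\pi$, and $U$ never decreases along a future-directed causal curve. The Dirac equation is conformally invariant, and the Minkowski vacuum is the ground state of the free Hamiltonian $h_0$ on $S^3$~\cite{LuscherMack}. We denote the projectors on the positive and negative spectrum of $h_0$ by $\Pi_\pm$.

We call $A$ \textit{admissible} if it extends to the cylinder so that
\begin{itemize}
\item[(a)] $A=0$ unless $U_1\le U\le U_2$, for some $-\pi<U_1<U_2<\pi$;
\item[(b)] $A$ is smooth for $0<\chi<\pi$;
\item[(c)] its orthonormal components, and each of their $\tau$-derivatives, are bounded.
\end{itemize}
For a family of fields with parameters $\sigma$, we keep $U_{1,2}$ fixed and include the $\sigma$-derivatives in (b) and (c), locally in $\sigma$. By causality, the choice of extension beyond $\scri$ has no effect on Minkowski spacetime. No smallness is assumed. We use two classes of admissible fields.
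\begin{itemize}
\item \textit{Fields of compact sources.} Here $N_c=1$, and $A^\mu$ is the retarded solution of $\Box A^\mu=j^\mu$, where $j^\mu$ is smooth, conserved and compactly supported. Huygens' principle gives (a). The components $rA_\mu$ are smooth in $(u,1/r,\n)$, and $A^0-\n\cdot\bm A={\cal O}(r^{-2})$ because the total charge is zero. The one-form $A$ is therefore smooth at $\scri$.
\item \textit{Spherical waves.} Here
\begin{equation}\label{eq:wave}
A=f(u,\n)\,du ,
\end{equation}
where $f$ is any smooth Hermitian matrix with compact support in $u$. We extend it as $A=A_U(U,\n)\,dU$ to all $0<\chi<\pi$. Clearly $F\wedge F=0$. For $N_c=1$, we have $\bm E=-\nabla f/r$ and $\bm B=\n\times\bm E$, where $\nabla$ acts on the unit sphere. This is the field of the null current $j^\mu=-(1,\n)\nabla^2f/r^2$ emitted from the origin, the kind of current that causes null memory~\cite{Bieri}.
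\end{itemize}

%=============================================
\section{The axial current}
\label{sec:current}
%=============================================

Having fixed the backgrounds, we now collect the properties of $\vev{J_5^\mu}$ that are needed later.

Take a point of the cylinder near which $A$ is smooth, possibly on $\scri$, and a flat conformal frame around it. In Appendices \ref{app:smooth} and \ref{app:trace} we derive
\begin{equation}\label{eq:short}
\vev{\bar\psi(y)\gamma^\mu\gamma_5\psi(x)}
=-\frac{ie}{2\pi^2}\frac{\Delta_\nu}{\Delta^2}\,
\tr\big[(1+ie\,\Delta^\rho A_\rho)\tilde F^{\mu\nu}\big]
+\vev{J_5^\mu}+{\cal O}(|\Delta|\ln|\Delta|).
\end{equation}
Here $\Delta=x-y$ tends to zero in a closed cone of spacelike directions, the right side is evaluated at the midpoint, and the error is locally uniform. The function $\vev{J_5^\mu}$ is smooth, jointly in the position and in $\sigma$. Inserting a Wilson line on the left removes the term $ie\Delta^\rho A_\rho$. Thus $\vev{J_5^\mu}$ is the usual gauge-invariant current defined by symmetric point splitting, and it obeys~\cite{ABJ,JJ}
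\begin{equation}\label{eq:ABJ}
\partial_\mu\vev{J_5^\mu}=\frac{e^2}{2\pi^2}\,\tr\,\bm E\cdot\bm B .
\end{equation}
We note three further points.
\begin{itemize}
\item[1)] In the field $\kappa A$, the current is ${\cal O}(\kappa^2)$. Indeed, it vanishes at $\kappa=0$, and charge conjugation leaves it unchanged under $A\to-A^{T}$. Its linear term depends only on $\tr A$, and so vanishes. For $N_c=1$ the current is even in $\kappa$.
\item[2)] The current is conformally covariant, and in particular has exact scaling dimension three. Since the two-point function is covariant, a mismatch between two flat frames could only come from re-expanding its singular terms. The mismatch would be local, gauge invariant and at most linear in $F$, because $F^2$ has dimension four. Point 1), applied in both frames, excludes it.
\item[3)] The Cartesian components $r^2\vev{J_5^\mu}$ are smooth in $(u,\rho,\n,\sigma)$ up to $\rho\equiv1/r=0$. By point 2), the current is $\rho^4$ times a vector field that is smooth at $\scri$. The Cartesian components of $\partial_u$, of the angular derivatives and of $\partial_\rho$ are proportional to $1$, $\rho^{-1}$ and $\rho^{-2}$, which gives the claim.
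\end{itemize}

%=============================================
\section{The large chiral charges on null infinity}
\label{sec:charges}
%=============================================

With these properties in hand, we define the three charges and derive the relation between them. The result is (\ref{eq:relation}).

\subsection{The definition of the charges}

Near $\scri$ we choose the gauge in which $A_u=0$ on $\scri$ and $A=0$ at early $u$. The radiation fields are $\bm a(u,\n)=\lim r\bm A_\perp$ and $\Psi(u,\n)=\lim r\psi$. For the right-handed part of a free Dirac field,
\begin{equation}\label{eq:modes}
\Psi_R(u,\n)=\xi_+(\n)\int_0^\infty\frac{d\omega}{\sqrt{2\pi}}
\Big(b_R(\omega,\n)\,e^{-i\omega u}+d_R^\dagger(\omega,\n)\,e^{i\omega u}\Big),
\end{equation}
and similarly for the left-handed part~\cite{GLL}. Here $\xi_\pm$ are unit helicity spinors, and $b$ and $d$ are the canonically normalized annihilation operators for momentum $\omega\n$.

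For a smooth function $\ve(\n)$ we define
\begin{align}
Q[\ve]&=\int du\,d\Omega\;\ve\,{\cal J},\qquad {\cal J}(u,\n)\equiv\lim_{r\to\infty}r^2\,\n\cdot\vev{\bm J_5},\\
H[\ve]&=\int du\,d\Omega\;\ve\;\tr\,\n\cdot(\bm a\times\partial_u\bm a).\label{eq:H}
\end{align}
For the field of a compact source, $Q[\ve]$ is the spacetime integral of (\ref{eq:T}). For $N_c=1$, $H[\ve]$ is the weighted number of positive-helicity photons minus that of negative-helicity photons~\cite{Maleknejad,Oblak}.

The large chiral transformation $\Psi\to e^{i\ve\gamma_5}\Psi$ is generated by $\int du\,d\Omega\,\ve:\!\Psi^\dagger\gamma_5\Psi\!:$. By (\ref{eq:modes}), this operator counts outgoing fermions and antifermions with weight $\pm\ve(\n)$ according to their helicity. A radiating field creates infinitely many nearly collinear pairs, so the expectation value needs a definition. We take the coincidence limit in angle:
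\begin{equation}\label{eq:N}
N[\ve]=\lim_{\theta\to0}\int du\,d\Omega\;\ve(\n)\;\overline{C(u,\n,\bm\theta)},\qquad
C\equiv\vev{\Psi^\dagger(u,\n_-)\gamma_5\Psi(u,\n_+)} .
\end{equation}
Here $\bm\theta$ is a tangent vector at $\n$ of length $\theta$, the points $\n_\pm$ are reached by the geodesic displacements $\pm\bm\theta/2$, and the bar is the average over the direction of $\bm\theta$. Nothing is subtracted, since the vacuum kernel vanishes for $\n_+\ne\n_-$. The operator in (\ref{eq:N}) contains no gauge field. In Sec.\,\ref{sec:general} we show that, at order $e^2$, (\ref{eq:N}) equals the ordinary sum over squared pair amplitudes.

\subsection{The relation between the charges}

Rotate $\n$ to the $x^3$-axis. With $x^\pm=t\pm x^3$, we use the conformal frame of \cite{HM},
\begin{equation}\label{eq:frame}
y^+=-\frac{4}{x^+},\qquad y^-=x^--\frac{\bm x_\perp^2}{x^+},\qquad \bm y_\perp=\frac{2\bm x_\perp}{x^+},
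\end{equation}
in which $dy^+dy^--d\bm y_\perp^2=(2/x^+)^2ds^2$. The point $(u,\n')$ of $\scri$ is mapped to $y^+=0$, $y^-=2u/(1+n'_3)$, $\bm y_\perp=2\n'_\perp/(1+n'_3)$. The two points in (\ref{eq:N}) thus have the same $y^\pm$, and $\bm\Delta_\perp=\bm\theta\,(1+{\cal O}(\theta^2))$.

The flux density through $y^+=0$ is $\frac12J_5^+$, which equals ${\cal J}$ at $\bm y_\perp=0$. The spinor components selected by $\gamma^+$ correspond to the helicity spinors $\xi_+\propto(1,w)$ and $\xi_-\propto(-\bar w,1)$, where $w=(y^1+iy^2)/2$. The two points have opposite $w$, so the overlap of their spinors is real and equals $1+{\cal O}(\theta^2)$. Hence $C$ is $\frac12\vev{\bar\psi\gamma^+\gamma_5\psi}$ in the frame (\ref{eq:frame}), times $1+{\cal O}(\theta^2)$.

Since $A_-=0$ on the plane, we have, up to the same relative error,
\begin{equation}
\tfrac12\tilde F^{+\nu}\Delta_\nu=\tfrac12\,\bm\theta\cdot(\bm B+\n\times\bm E)=\bm\theta\cdot(\partial_u\bm a\times\n),\qquad
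\Delta^\rho A_\rho=-\bm\theta\cdot\bm a,\qquad \Delta^2=-\theta^2 .
\end{equation}
Then (\ref{eq:short}) gives
\begin{equation}\label{eq:C}
C=\frac{ie}{2\pi^2\theta^2}\,\tr\Big[(1-ie\,\bm\theta\cdot\bm a)\;\bm\theta\cdot(\partial_u\bm a\times\n)\Big]+{\cal J}+{\cal O}(\theta\ln\theta).
\end{equation}
The average over directions removes the term of order $1/\theta$ and replaces $\theta^A\theta^B/\theta^2$ by $\frac12\delta^{AB}$. Therefore
\begin{equation}\label{eq:local}
\lim_{\theta\to0}\overline C={\cal J}+\frac{e^2}{4\pi^2}\,\tr\,\n\cdot(\bm a\times\partial_u\bm a),
\end{equation}
uniformly in $\n$ and on bounded intervals of $u$.

It remains to integrate over $u$. For $U<U_1$ the state is the vacuum and $C=0$. For $U>U_2$, the field in the original gauge vanishes near $\scri$, including near its future end point. There, by Appendix \ref{app:smooth}, the two-point function differs from that of the vacuum by a smooth function near the diagonal. The volume element on $\scri$ is $\sin^2\!\chi\,dU\,d\Omega={\cal O}(u^{-4})\,du\,d\Omega$, and the change of gauge only inserts unitary matrices. Thus $C={\cal O}(u^{-4})$ uniformly for small $\theta$. Dominated convergence gives
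\begin{equation}\label{eq:relation}
\boxed{\,N[\ve]=Q[\ve]+\frac{e^2}{4\pi^2}\,H[\ve]\,}
\end{equation}
for every admissible field and every $\ve$. In particular, the limit (\ref{eq:N}) exists.

In \cite{Takeuchi}, the soft terms linear in the gauge field cancel in the large chiral charge. Equation (\ref{eq:relation}) shows that the gauge-invariant charge $Q$ nevertheless has a photon part, which is quadratic.

%=============================================
\section{The exact solution for the spherical waves}
\label{sec:exact}
%=============================================

Equation (\ref{eq:relation}) reduces the helicity distribution to the current $\vev{J_5^\mu}$. We now determine this current for the waves (\ref{eq:wave}). First, we show that they preserve the ground state of the cylinder (Sec.\,\ref{sec:cones}). Next, we deduce that the current depends on $f$ only near the retarded time of observation (Sec.\,\ref{sec:locality}). A dilatation then turns the problem into one of weak fields (Sec.\,\ref{sec:scaling}). The result is (\ref{eq:main}).

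\subsection{The evolution from one light cone to the next}
\label{sec:cones}

A surface of constant $U$ is a complete light cone of the cylinder, running from $\chi=0$ to $\chi=\pi$. Let $\Gamma=\gamma^0\gamma^{\chi}$ in an orthonormal frame, and define the data of a spinor field on this cone by
\begin{equation}
(R_U\psi)(\chi,\n)=\frac{1-\Gamma}{\sqrt2}\,\psi(U+\chi,\chi,\n).
\end{equation}
Since $\bar\phi\gamma^\mu\psi\,\partial_\mu U=\phi^\dagger(1-\Gamma)\psi$, the $L^2(S^3)$ product $(R_U\phi,R_U\psi)$ is the flux of $\bar\phi\gamma^\mu\psi$ through the cone. On the Hilbert space ${\cal H}$ of free classical solutions, $R_U$ has two properties.
\begin{itemize}
\item It is unitary onto the square-integrable spinors with $\Gamma=-1$.
\item The operators $R_U\Pi_\pm R_U^{-1}$ commute with multiplication by any color matrix that depends only on $\n$.
\end{itemize}
To see this, apply a rotation of $S^3$ that exchanges the poles, followed by a time translation. This isometry commutes with $\Pi_\pm$ and maps the cone onto $\scri$, generator by generator. On $\scri$ both properties follow from (\ref{eq:modes}): the data are a Fourier transform of the momentum-space wave function, and $\Pi_\pm$ act on the variable $u$ alone.

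Now let $\psi$ be a finite-norm classical solution in the field $A=A_U\,dU$, and let $\phi$ be a smooth free solution. The potential is bounded, so
\begin{equation}
\nabla_\mu(\bar\phi\gamma^\mu\psi)=ie\,\bar\phi\gamma^\mu A_U\psi\;\partial_\mu U
\end{equation}
holds in the sense of distributions on the whole cylinder, including the poles. The current and its divergence are locally square integrable. We may therefore test this equation against the Lipschitz function $\eta(U)$, with $\eta\in C_c^\infty(\mathbb R)$:
\begin{equation}
-\int dU\,\eta'(U)\,(R_U\phi,R_U\psi)=ie\int dU\,\eta(U)\,(R_U\phi,A_UR_U\psi).
\end{equation}
For almost every $U$, let $\Phi(U)\in{\cal H}$ be the free solution with the same data on the cone as $\psi$. Since smooth $\phi$ are dense in ${\cal H}$, the last equation says that $\Phi$ is absolutely continuous and that
\begin{equation}\label{eq:ODE}
\frac{d\Phi}{dU}=ie\,R_U^{-1}A_U(U,\cdot)\,R_U\,\Phi .
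\end{equation}
The generator in (\ref{eq:ODE}) is bounded. It commutes with $\Pi_\pm$, because $A_U$ depends only on $\n$ on each cone. For $U<U_1$ and $U>U_2$, $\Phi$ is the incoming and the outgoing free solution, respectively. Hence the scattering operator $S$ of the cylinder satisfies
\begin{equation}\label{eq:S}
S\,\Pi_\pm=\Pi_\pm\,S .
\end{equation}
This does not forbid pair creation in Minkowski spacetime, which contains only a part of each cone.

\subsection{The locality in the retarded time}
\label{sec:locality}

By (\ref{eq:S}), our state has two descriptions. It is the ground state at early $\tau$ evolved forward, and it is also the ground state at late $\tau$ evolved backward.

Fix a value $U_0$. By causality, the first description shows that the two-point function in the region $U<U_0$ is independent of the field in $U>U_0$. The second shows that the two-point function in $U>U_0$ is independent of the field in $U<U_0$, as long as the field stays of the form (\ref{eq:wave}).

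Let $\zeta(u)$ be a smooth function of compact support that equals $1$ near $u=0$. We pass from $f$ to $\zeta f$ in two steps, cutting off first the future and then the past. Each step stays within the class (\ref{eq:wave}), and neither changes the two-point function near the cone $u=0$. Thus
\begin{equation}\label{eq:loc}
\vev{J_5^\mu}_{f}=\vev{J_5^\mu}_{\zeta f}\qquad\text{at $u=0$, for all $r>0$.}
\end{equation}

\subsection{The vanishing of the axial current}
\label{sec:scaling}

Consider the admissible family with profile $\kappa\,\zeta(u)f(\lambda u,\n)$ and parameters $(\kappa,\lambda)$. For a fixed direction, define
\begin{equation}
Y^\mu(\kappa,\lambda,\rho)=r^2\vev{J_5^\mu}\qquad\text{at $u=0$, $r=1/\rho$.}
\end{equation}
By point 3) of Sec.\,\ref{sec:current}, $Y^\mu$ is smooth, including at $\lambda=0$ and $\rho=0$. By point 1), it vanishes at $\kappa=0$ together with its first $\kappa$-derivative. Hence there is a constant $c$ such that
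\begin{equation}\label{eq:bound}
|Y^\mu(\kappa,\lambda,\rho)|\le c\,\kappa^2\qquad\text{for } 0\le\kappa,\lambda,\rho\le1 .
\end{equation}

The dilatation $A_\mu(x)\to\lambda A_\mu(\lambda x)$ changes the profile to $\lambda f(\lambda u,\n)$. By point 2), it changes the current to $\lambda^3\vev{J_5^\mu(\lambda x)}$. Applying (\ref{eq:loc}) to the dilated profile, we find
\begin{equation}
r^2\vev{J_5^\mu}_f\big|_{u=0}=\frac1\lambda\,Y^\mu\Big(\lambda,\lambda,\frac\lambda r\Big)\qquad\text{for all }\lambda>0 .
\end{equation}
The left side is independent of $\lambda$, while by (\ref{eq:bound}) the right side tends to zero as $\lambda\to0$. A time translation moves any cone to $u=0$. We conclude that
\begin{equation}\label{eq:zero}
\vev{J_5^\mu(x)}=0\qquad\text{for all $x$ with $r>0$.}
\end{equation}
No perturbation series has been summed. Only the Taylor bound (\ref{eq:bound}) was used.

\subsection{The helicity of the created fermions}
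\label{sec:result}

By (\ref{eq:zero}), the unevaluated term in (\ref{eq:T}) vanishes, and $Q[\ve]=0$ for every $\ve$. The gauge of Sec.\,\ref{sec:charges} is reached by $\psi\to g^{-1}\psi$, where
\begin{equation}
\partial_ug=ief\,g,\qquad g(-\infty,\n)=1,\qquad \bm a=-\frac ie\,g^{-1}\nabla g .
\end{equation}
Substituting this in (\ref{eq:relation}), we obtain, for every spherical wave and every $\ve$,
\begin{equation}\label{eq:main}
\boxed{\,N[\ve]=\frac{e^2}{4\pi^2}H[\ve]
=-\frac{1}{4\pi^2}\int du\,d\Omega\;\ve\;\tr\;\n\cdot\Big(g^{-1}\nabla g\times\partial_u(g^{-1}\nabla g)\Big)\,}
\end{equation}
By (\ref{eq:local}), the corresponding densities agree at each $(u,\n)$. We give two cases.
\begin{itemize}
\item For U(1), $g=e^{ie\Lambda}$ with $\partial_u\Lambda=f$, and $\bm a=\nabla\Lambda$. Thus every radiation pattern of electric parity and finite duration occurs, with or without memory, and
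\begin{equation}\label{eq:U1}
\frac{dN}{d\Omega}=\frac\alpha\pi\int du\;\n\cdot(\nabla\Lambda\times\nabla\partial_u\Lambda).
\end{equation}
This is exactly quadratic in the field, so loops with more than two external photons contribute nothing. For the dipole $\Lambda=\bm d(u)\cdot\n$, it equals $\frac\alpha\pi\,\n\cdot\int du\,\bm d\times\dot{\bm d}$.
\item For SU(2), take any smooth $g$ that equals $1$ outside a bounded interval of $u$, and put $f=(ie)^{-1}(\partial_ug)g^{-1}$. With $L=g^{-1}dg$ we have $\partial_uL_B=\partial_BL_u-[L_u,L_B]$. After an integration by parts on the sphere, these two terms contribute $-1$ and $+2$ times $\int\epsilon^{AB}\tr\,L_uL_AL_B$ to $\int\epsilon^{AB}\tr\,L_A\partial_uL_B$. Hence
\begin{equation}\label{eq:winding}
N[1]=-2k,\qquad k=\frac1{24\pi^2}\int_{\scri}\tr\,(g^{-1}dg)^3\in\mathbb Z ,
\end{equation}
with the orientation $du\wedge d\Omega$. Net helicity is created although $F\wedge F=0$ at all $r>0$. The value is an even integer, as a count of particles requires, and has the winding-number form of \cite{Khoze}. This is a non-perturbative check of the coefficient in (\ref{eq:main}).
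\end{itemize}

%=============================================
\section{The large chiral charges for an arbitrary compact source}
\label{sec:general}
%=============================================

The previous section treated a special class of fields exactly. We now treat the field of any compact source at order $e^2$. We evaluate the sum over pairs (Sec.\,\ref{sec:pairs}), determine the contribution of the radiation (Sec.\,\ref{sec:rad}), and compare the outcome with the exact solution (Sec.\,\ref{sec:check}).

\subsection{The sum over pairs}
\label{sec:pairs}

Let $j^\mu(q)=\int d^4x\,e^{iq\cdot x}j^\mu(x)$, so that $A^\mu(q)=-j^\mu(q)/q^2$ in the open forward cone $V_+$. Let $M_{R,L}=e\,\bar u_{R,L}(p_1)\slashed A(q)\,v(p_2)$ be the amplitudes for creating a pair of the right- or left-handed field, where $p_i=\omega_i(1,\n_i)$ and $q=p_1+p_2$. The members of a pair have opposite helicities, so the weighted count is
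\begin{equation}\label{eq:pairsum}
P[\ve]\equiv\int\frac{d^3p_1\,d^3p_2}{(2\pi)^6\,4\omega_1\omega_2}\,
\big(|M_R|^2-|M_L|^2\big)\big(\ve(\n_1)-\ve(\n_2)\big).
\end{equation}
In the rest frame of $q$, with $\bm m$ the direction of $\bm p_1$,
\begin{equation}\label{eq:M}
|M_{R,L}|^2=e^2q^2\Big(|\bm A|^2-|\bm m\cdot\bm A|^2\pm\bm m\cdot{\rm Im}(\bm A^*\times\bm A)\Big).
\end{equation}
It follows that $|M_{R,L}|^2\le2e^2|\bm j|^2/q^2$ in any frame. Since $q^2=\omega_1\omega_2|\n_1-\n_2|^2$, the integrand of (\ref{eq:pairsum}) with respect to $d\omega_1d\omega_2d\Omega_1d\Omega_2$ is at most a constant times $|\bm j|^2/|\n_1-\n_2|$. The integral converges absolutely.

The measure in (\ref{eq:pairsum}) equals $\frac{d^4q}{(2\pi)^4}\frac{d\Omega_m}{32\pi^2}$. With the integrand written in the rest frame,
\begin{equation}\label{eq:rest}
P[\ve]=\int_{V_+}\frac{d^4q}{(2\pi)^4}\,\frac{e^2q^2}{8\pi^2}\;{\rm Im}(\bm A^*\times\bm A)\cdot\int d\Omega_m\,\bm m\,\ve .
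\end{equation}
To remove the reference to this frame, we extend $\ve$ to timelike momenta as in \cite{CL}:
\begin{equation}\label{eq:hat}
\hat\ve(q)=\int\frac{d\Omega}{4\pi}\,\frac{q^2\,\ve(\n)}{(q^0-\bm q\cdot\n)^2}.
\end{equation}
This is the average of $\ve$ in the rest frame of $q$. It is homogeneous of degree zero and tends to $\ve(\bm q/|\bm q|)$ on the light cone. Differentiating at $\bm q=0$ gives $\int d\Omega_m\,\bm m\,\ve=2\pi q^0\,\nabla_{\bm q}\hat\ve$. Then (\ref{eq:rest}) becomes
\begin{equation}\label{eq:P}
P[\ve]=\frac{e^2}{4\pi}\int_{V_+}\frac{d^4q}{(2\pi)^4}\,\frac1{q^0}\;
{\rm Im}\big(\bm j^*\times\bm j\big)\cdot\nabla_{\bm q}\,\hat\ve .
\end{equation}
This integrand may be evaluated in any frame. Indeed, $j^*$, $j$ and $\partial\hat\ve$ are orthogonal to $q$, so $\epsilon^{\mu\nu\rho\sigma}j^*_\nu j_\rho\partial_\sigma\hat\ve$ is a scalar times $q^\mu$. The integrand is a constant multiple of that scalar, read off from $\mu=0$.

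\subsection{The contribution of the radiation}
\label{sec:rad}

Let $Q^{(2)}$ be the term of order $e^2$ in $Q$. If $A$ itself has compact support, the fermions are free at late times and $Q^{(2)}=P$. This is the situation of \cite{HM}. With radiation, $A(q)$ is singular at $q^2=0$, and further terms could be supported there. We show that
\begin{equation}
D[\ve;j]\equiv Q^{(2)}[\ve]+\frac{e^2}{4\pi^2}H[\ve]-P[\ve]
\end{equation}
vanishes. It is continuous, linear in $\ve$ and quadratic in $j$, and it has the following properties.
\begin{itemize}
\item[(i)] It is invariant under translations and dilatations of $j$, and under simultaneous Lorentz transformations of $j$ and $\ve$. Each of its three terms has this invariance.
\item[(ii)] It vanishes if $j=\Box B$ with $B^\mu$ conserved and compactly supported, since then $A=B$.
\item[(iii)] It vanishes for $\ve=1$. Indeed, $P[1]=0$. Also, $-2\bm E\cdot\bm B$ is the divergence of $(\bm A\cdot\bm B,\,A^0\bm B+\bm E\times\bm A)$, whose flux through $\scri$ is $H[1]$. Thus (\ref{eq:ABJ}) gives $Q[1]=-\frac{e^2}{4\pi^2}H[1]$.
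\end{itemize}

Every compact source can be written as $j^\mu=\partial_\nu X^{\mu\nu}$, with $X$ antisymmetric and compactly supported. By (i) and the kernel theorem, $D$ is a quadratic form in $X(q)$ whose kernel is a distribution in $q$, homogeneous of degree zero. Such a distribution cannot be supported at $q=0$, so it suffices to consider $q\ne0$. There
\begin{equation}
D=\int d^4q\;j^*_\mu(q)\,K^{\mu\nu}(q;\ve)\,j_\nu(q),
\end{equation}
where $K$ is a Hermitian form on the vectors orthogonal to $q$, of degree $-2$. Property (ii) gives $(q^2)^2K=0$, so
\begin{equation}
K=K_0\,\delta(q^2)+K_1\,\delta'(q^2).
\end{equation}
Suppose that $K\neq0$, and let $K_p$ be the highest non-zero coefficient. It is Lorentz covariant and has degree $2p$. It is smooth in $q$, because the Lorentz group is transitive on each half of the cone.

Fix a null $q$, and use the basis $(e_1,e_2,q)$ of its orthogonal space, with $e_{1,2}$ transverse. Among the non-zero matrix elements of $K_p$, choose one in which the basis vector $q$ occurs the largest number $l$ of times. Call it $T(\ve)$. It is a distribution on the sphere. Let $w$ be the stereographic coordinate centered on the direction of $q$.

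The null rotations that fix $q$ shift $e_{1,2}$ by multiples of $q$, so they leave $T$ invariant by the choice of $l$. They act on the sphere as the translations of $w'=1/w$. The boost $q\to sq$ acts as $w\to w/s$, and covariance requires
\begin{equation}\label{eq:weight}
T\big(\ve(\cdot/s)\big)=s^{2p+l}\,T(\ve).
\end{equation}
On the $w'$-plane, translation invariance makes $T$ a multiple of $\int d^2w'\,\ve$. This scales as $s^{-2}$, so the multiple is zero by (\ref{eq:weight}). Hence $T$ is a finite sum of derivatives of $\ve$ at $w=0$. A derivative of order $d$ scales as $s^{-d}$, so (\ref{eq:weight}) forces $d=p=l=0$.

Thus $K_1=0$, and $K_0$ has only transverse matrix elements. The same argument applies to each of them and shows that it is a constant times $\ve(w=0)$. By (iii) these constants vanish, which contradicts $K\ne0$. Therefore $D=0$.

Since $Q$ is smooth and even in $e$, we obtain, with (\ref{eq:relation}),
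\begin{equation}\label{eq:general}
\boxed{\,N[\ve]=P[\ve]+{\cal O}(e^4),\qquad Q[\ve]=P[\ve]-\frac{e^2}{4\pi^2}H[\ve]+{\cal O}(e^4)\,}
\end{equation}
In particular, the unevaluated term of (\ref{eq:T}) integrates to
\begin{equation}
\int d^4x\,(\partial_\mu\ve)\vev{J_5^\mu}
=P[\ve]-\frac{e^2}{4\pi^2}H[\ve]-\frac{e^2}{2\pi^2}\int d^4x\;\ve\,\bm E\cdot\bm B+{\cal O}(e^4).
\end{equation}

\subsection{The comparison with the exact solution}
\label{sec:check}

The pair sum (\ref{eq:P}) was computed from tree amplitudes, with no use of point splitting or of Sec.\,\ref{sec:exact}. Evaluating it on a U(1) spherical wave therefore gives an independent check of (\ref{eq:main}).

Let $f_\omega(\n)=\int du\,e^{i\omega u}f$ and $n^\mu=(1,\n)$, and let $\hat f_\omega$ be the extension (\ref{eq:hat}) of $f_\omega$. For $q\in V_+$ the radial integral gives
\begin{equation}
A^\mu(q)=-2i\int d\Omega\,\frac{f_\omega\,n^\mu}{(q\cdot n)^3}
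=4\pi i\,\frac{\partial}{\partial q_\mu}\frac{\hat f_\omega(q)}{q^2},
\end{equation}
where $\omega$ is set to $q^0$ after differentiating. Dropping the pure-gauge part proportional to $q^\mu$, we get $\bm j=4\pi i\,\nabla_{\bm q}\hat f_\omega$. This is non-zero whenever $\nabla f\not\equiv0$, so pairs are indeed created. With $\bm v=\bm q/\omega$, (\ref{eq:P}) becomes
\begin{align}
P[\ve]&=\frac{e^2}{4\pi^3}\int_0^\infty\frac{d\omega}{\omega}\int_{|\bm v|<1}d^3v\;
{\rm Im}\big(\nabla_{\bm v}\hat f_\omega^*\times\nabla_{\bm v}\hat f_\omega\big)\cdot\nabla_{\bm v}\hat\ve\nonumber\\
&=\frac{e^2}{4\pi^3}\int_0^\infty\frac{d\omega}{\omega}\int d\Omega\;\ve\;\n\cdot{\rm Im}\big(\nabla f_\omega^*\times\nabla f_\omega\big),
\end{align}
because the first integrand is a divergence. On the other hand, Parseval's formula applied to (\ref{eq:H}) with $\partial_u\bm a=\nabla f$ gives
\begin{equation}
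H[\ve]=\frac1\pi\int_0^\infty\frac{d\omega}{\omega}\int d\Omega\;\ve\;\n\cdot{\rm Im}\big(\nabla f_\omega^*\times\nabla f_\omega\big).
\end{equation}
Hence $P[\ve]=\frac{e^2}{4\pi^2}H[\ve]$, which agrees with (\ref{eq:main}) in sign and coefficient.

%=============================================
\section{The consequences and the open problems}
\label{sec:issues}
%=============================================

We now draw two consequences for the large U(1) chiral symmetry, and then state the limits of our results.

\subsection{The absence of a general conservation law}

Let $\ve$ be non-constant. Then $\hat\ve$ has a non-zero gradient at some timelike $q_*$. Take a real potential whose Fourier transform is concentrated near $\pm q_*$, and which is circularly polarized about this gradient in the rest frame of $q_*$. By (\ref{eq:P}), $P[\ve]\ne0$. By continuity, this persists when the potential is cut off smoothly at a large distance. For a weak field of this kind,
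\begin{equation}\label{eq:nogo}
Q[\ve]=N[\ve]\ne0,\qquad\text{although $A$ has compact support.}
\end{equation}
\begin{itemize}
\item The incoming charge is zero, and the gauge field vanishes near infinity. No term built from the asymptotic gauge field, soft or otherwise, can therefore make the charge conserved. The law $\partial_\mu(\ve J_5^\mu)=0$, stated at the classical level in \cite{Takeuchi}, omits the term $(\partial_\mu\ve)J_5^\mu$.
\item That term cannot be absorbed by extending $\ve$ differently into the bulk. Suppose that $Q[\ve]=\int d^4x\,\Theta\,\bm E\cdot\bm B$ for all compactly supported $A$, with a fixed bounded function $\Theta$. Average over the translates of $A$ in a Euclidean ball of radius $R$. The left side is unchanged. Since $\int d^4x\,\bm E\cdot\bm B=0$, the averaged density is ${\cal O}(R^{-4})$ and is supported in a shell of volume ${\cal O}(R^3)$. The right side tends to zero, which contradicts (\ref{eq:nogo}).
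\end{itemize}
Thus the anomaly density alone fixes the charge in all backgrounds only when $\ve$ is constant, and some restriction on the background in (\ref{eq:main}) is necessary.

\subsection{The mixed anomaly with the large gauge symmetry}

The derivation of (\ref{eq:relation}) remains valid after a large gauge transformation $\bm a\to\bm a+\nabla\beta(\n)$. Since $Q$ is gauge invariant,
\begin{equation}
\delta_\beta N[\ve]=\frac{e^2}{4\pi^2}\int d\Omega\;\ve\;\n\cdot\Big(\nabla\beta\times\int du\,\partial_u\bm a\Big).
\end{equation}
The non-invariance of $H$ is known~\cite{Heng}. Here it passes to the generator of the large chiral transformations, which is classically gauge invariant. The variation is proportional to the memory. For memory of electric parity it vanishes at constant $\ve$, so the ordinary chiral charge does not detect it.

\subsection{The future work}

The gauge field in this study is external, there is no incoming radiation, and the fermion is massless. Equation (\ref{eq:main}) concerns expectation values in the incoming vacuum, with $N$ defined by (\ref{eq:N}); it is not an operator identity. For general sources we have evaluated $Q$ only at order $e^2$. The corrections due to virtual photons and the gravitational analogue of (\ref{eq:main}) remain to be studied.

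%=============================================
\section{Summary}
\label{sec:summary}
%=============================================

We have evaluated the large chiral charges that the anomaly equation (\ref{eq:T}) leaves undetermined. At each angle, the fermion helicity and the gauge-invariant axial charge differ by $\alpha/\pi$ times the helicity of the radiation. For spherical waves of arbitrary profile and strength, the axial current vanishes, and the helicity distribution is given exactly by (\ref{eq:main}). For an arbitrary compact source, the charges are given at order $e^2$ by (\ref{eq:P}) and (\ref{eq:general}). The pair sum reproduces the exact result for U(1) spherical waves, and it excludes a general conservation law for non-constant $\ve$.

\appendix

%=============================================
\section{The singularities of the two-point function}
\label{app:smooth}
%=============================================

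Let $W^+=\vev{\psi(x)\bar\psi(y)}$, and let $W^-$ be the kernel with the two operators in the opposite order. Their sum is the anticommutator. We use the following standard facts about the Hadamard parametrix~\cite{Hollands,Zahn}. In a small causally convex flat region where $A$ is smooth, it is
\begin{equation}\label{eq:parametrix}
G^\pm=\pm\, i\slashed D_x\Big(-\frac{[x,y]}{4\pi^2\Delta^2}+(V_1+\Delta^2V_2+\cdots)\ln(-\Delta^2)\Big),\qquad \Delta^0\to\Delta^0\mp i0 .
\end{equation}
Here $[x,y]$ is the straight Wilson line. The $V_k$ solve transport equations along the same line, and so are smooth in $(x,y,\sigma)$. The series is Borel summed. The sum $G^++G^-$ equals the anticommutator up to a smooth function. The wave front set of $G^+$ contains only positive frequencies, and that of $G^-$ only negative ones.

We show that $W^\pm-G^\pm$ is smooth in $(x,y,\sigma)$. This needs an argument because the spherical waves are discontinuous at the poles. We combine a frequency estimate for the Dyson series, an idea used in \cite{FMR}, with the wave front argument of \cite{Radzikowski}.

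The Hamiltonian on the cylinder is $h_0+V(\tau)$, where $V=-e\gamma^0\gamma^\mu A_\mu$. By (a) and (c), $V$ vanishes for $\tau<-\pi$, and all its $(\tau,\sigma)$-derivatives are bounded operators. Measure the times in the Dyson series backward from $\tau$. The evolution operator then takes the form $Z(\tau)e^{-ih_0\tau}$, with
\begin{equation}
Z(\tau)=\sum_{k\ge0}(-i)^k\!\!\int\limits_{0<s_1<\cdots<s_k}\!\! d^ks\;V_{s_1}(\tau-s_1)\cdots V_{s_k}(\tau-s_k),\qquad V_s\equiv e^{-ih_0s}\,V\,e^{ih_0s}.
\end{equation}
Derivatives in $\tau$ and $\sigma$ act only on the factors $V$, and the integrand vanishes for $s_k>\tau+\pi$. A derivative of order $d$ of the $k$-th term is thus bounded by $k^dc_d^{\,k}(\tau+\pi)^k/k!$. Hence $Z$ is smooth in $(\tau,\sigma)$ in the operator norm.

The function $W^\pm$ is the kernel of $Z(\tau)e^{-ih_0(\tau-\tau')}\Pi_\pm Z(\tau')^\dagger\gamma^0$. Multiply it by smooth cutoffs in each variable and take the Fourier transform. Denote the variables dual to $x$, $-y$ and $\sigma$ by $(\omega,\bm k)$, $(\omega',\bm k')$ and $\nu$. Localized spatial plane waves have bounded norm, and the transform of the localized $Z$ decays rapidly. For every $m$, the result is therefore bounded by
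\begin{equation}
c_m\sum_{E=\frac32,\frac52,\cdots}\big(1+|\omega\mp E|+|\omega'\mp E|+|\nu|\big)^{-m},
\end{equation}
uniformly in $\bm k$ and $\bm k'$, where $\pm E$ are the eigenvalues of $h_0$. So the wave front set of $W^\pm$ lies in the set $\pm\omega=\pm\omega'\ge0$, $\nu=0$.

Where $A$ is smooth, the Dirac equation in each argument further requires $|\bm k|=|\omega|$ and $|\bm k'|=|\omega'|$. A non-zero covector in the wave front set thus has $\pm\omega>0$. Finally,
\begin{equation}
W^+-G^+=-(W^--G^-)+\text{smooth}.
\end{equation}
The left side can be singular only at $\omega>0$, and the right side only at $\omega<0$. Both sides are therefore smooth. Where $A=0$, the parametrix $G^\pm$ is the vacuum two-point function.

%=============================================
\section{The derivation of (\ref{eq:short})}
\label{app:trace}
%=============================================

At spacelike separation, the left side of (\ref{eq:short}) is $-{\rm Tr}[\gamma^\mu\gamma_5W^+]$, where ${\rm Tr}$ runs over spin and color. The smooth part $W^+-G^+$ contributes a smooth function, whose value at $x=y$ defines $\vev{J_5^\mu}$.

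In (\ref{eq:parametrix}), the terms in parentheses that are proportional to the unit spin matrix drop out, since the trace of $\gamma^\mu\gamma_5\gamma^\nu$ vanishes. The terms $V_k$ with $k\ge2$ contribute ${\cal O}(|\Delta|\ln|\Delta|)$. The first transport equation is $(1+\Delta\cdot D_x)V_1=\slashed D_x^2[x,y]/16\pi^2$, where $\slashed D^2=D^2-\frac e2\sigma^{\rho\lambda}F_{\rho\lambda}$ and $\sigma^{\rho\lambda}=\frac i2[\gamma^\rho,\gamma^\lambda]$. The spin-dependent part of $V_1$ is therefore
\begin{equation}
-\frac{e}{32\pi^2}\,\sigma^{\rho\lambda}\bar F_{\rho\lambda},\qquad
\bar F_{\rho\lambda}\equiv\int_0^1ds\;[x,z]\,F_{\rho\lambda}(z)\,[z,y],\qquad z=y+s\Delta .
\end{equation}
The spin trace of $\gamma^\mu\gamma_5\gamma^\nu\sigma^{\rho\lambda}$ is $-4\epsilon^{\mu\nu\rho\lambda}$. Hence
\begin{equation}
-{\rm Tr}[\gamma^\mu\gamma_5G^+]=-\frac{ie}{8\pi^2}\,\epsilon^{\mu\nu\rho\lambda}\,
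\tr\Big[\frac{2\Delta_\nu}{\Delta^2}\bar F_{\rho\lambda}+\ln(-\Delta^2)\,D_\nu\bar F_{\rho\lambda}\Big]+{\cal O}(|\Delta|\ln|\Delta|).
\end{equation}
At $x=y$ we have $D_\nu\bar F_{\rho\lambda}=\frac12D_\nu F_{\rho\lambda}$. By the Bianchi identity, the coefficient of the logarithm is then ${\cal O}(|\Delta|)$. Expanding about the midpoint gives $\tr\bar F_{\rho\lambda}=\tr[(1+ie\,\Delta\cdot A)F_{\rho\lambda}]+{\cal O}(|\Delta|^2)$, and (\ref{eq:short}) follows.

\end{document}
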